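# Clique dynamics of locally cyclic graphs with $\delta\ge 6$ via sets of bounded diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Baumeister and Limbach on connected locally cyclic graphs of minimum degree at least $6$. A finite graph of this kind is clique divergent exactly when it is $6$-regular. A finite or infinite one is clique convergent whenever some triangular piece of the hexagonal grid does not occur in its universal cover.

The proof uses a new description of the iterated clique graphs in the simply connected case. The vertices of $k^nG$ are the maximal vertex sets of diameter at most $n$, and two of them are adjacent when their union has diameter at most $n+1$. One lemma on intersections of balls yields both this description and the convergence criterion.

## 1 Introduction

A **clique** of a graph $G$ is a maximal set of pairwise adjacent vertices, and the **clique graph** $kG$ is the intersection graph of the cliques. We call $G$ **$k$-convergent** if two of the graphs $G,kG,k^2G,\dots$ are isomorphic, and **$k$-divergent** otherwise. A graph is **locally cyclic** if the neighbours of every vertex induce a cycle.

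Larrión and Neumann-Lara [7] proved that finite $6$-regular locally cyclic graphs are $k$-divergent. Together with Pizaña [8], they proved convergence for minimum degree $\delta\ge7$. Baumeister and Limbach [1] treated the remaining graphs with $\delta\ge6$ by describing the iterated clique graphs of the universal cover through its triangular-shaped subgraphs. Limbach and Winter [9] closed a gap in the passage from the cover back to the graph. Building on the same description, they also characterised divergence for infinite graphs. For the hexagonal grid and its quotients, Winter [12] found a short treatment using cubes in $\mathbb Z^3$.

The description in [1] has four kinds of adjacency. Its verification requires curvature estimates, extensions of hexagonal charts, a classification of cliques with exceptions for small side lengths, and an intersection argument for each kind of adjacency. The description given here has a single adjacency rule and needs none of these steps. The only results we quote without proof are the basic facts on covering spaces in Subsection 2.1. In particular, the divergence theorem of [7] is reproved along the way.

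The overall plan, which is to construct a model $G_n$ of $k^nG$ on the universal cover and then take quotients, is that of [1]. Other borrowed ideas are credited where they occur.

All graphs are simple, connected and locally finite, but they may be infinite. Connectivity is no restriction, since $k$ acts on each component separately.

## 2 Overview and basic concepts

Our aim is the following theorem from [1]. The graph $\Delta_m$ is the triangle of side length $m$ in the hexagonal grid (see Subsection 2.2).

**Theorem (Main result).** *Let $G$ be a locally cyclic graph with minimum degree at least $6$.*

1. *If $G$ is finite, then $G$ is $k$-divergent if and only if it is $6$-regular.*
2. *If the universal cover of $G$ has no induced subgraph isomorphic to $\Delta_m$, then $m\ge2$ and $k^mG\cong k^{m-2}G$. In particular, $G$ is $k$-convergent.*

The hypothesis of the second part certainly holds if $\Delta_m$ cannot be embedded into the universal cover at all. The proof has two main ideas.

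1. We model $k^nG$ by the maximal sets of diameter at most $n$. Any family of pairwise adjacent vertices of the model then lies in a maximal set of diameter at most $n+1$, so there is no need to classify cliques.
2. What remains is to find a maximal set of diameter at most $n$ inside a given intersection of balls. If this fails, we obtain both three vertices at pairwise distance $n+2$ and a copy of $\Delta_{n+2}$. Excluding the three vertices shows that the model is correct. Excluding $\Delta_{n+2}$ shows that it becomes periodic.

We borrow a name from [1], allowing $\delta>6$ as well.

**Definition 2.1.** A locally cyclic graph with $\delta\ge6$ is a **pika** if it is triangularly simply connected.

Section 3 collects metric properties of pikas, and Section 4 defines the model $G_n$. Section 5 contains the central lemma. In Section 6 we deduce $G_n\cong k^nG$ and compare $G_n$ with $G_{n+2}$. Section 7 passes to quotients and completes the proof.

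We write $d$ for the graph distance and call a shortest path a **geodesic**. The subgraph induced by the neighbours of $v$ is $N(v)$. For a vertex or vertex set $X$, the set $N[X]$ consists of all vertices at distance at most $1$ from $X$. Balls and their intersections are denoted by
$$B_r(c)=\{v: d(c,v)\le r\},\qquad B^\cap_r(X)=\bigcap_{x\in X}B_r(x),\qquad B_r^\cap(\emptyset)=V(G).$$

### 2.1 Review: Simple Connectivity

A **facet** is a set of three pairwise adjacent vertices. A graph is **triangularly simply connected** if the simplicial complex formed by its vertices, edges and facets is simply connected. A homomorphism $\pi\colon H\to G$ is a **triangular covering map** if it maps each $N(v)$ isomorphically onto $N(\pi v)$. Equivalently, it induces a covering of the associated complexes. We use two standard facts (see [10]).

- A triangular covering map onto a triangularly simply connected graph is an isomorphism.
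- Every graph $G$ admits a triangular covering map $\pi\colon\tilde G\to G$ with $\tilde G$ triangularly simply connected. This **universal cover** is unique up to isomorphism. Its **deck group** $\Gamma=\{\gamma\in\operatorname{Aut}\tilde G:\pi\gamma=\pi\}$ acts freely and transitively on each fibre.

### 2.2 Hexagonal Grid

The graph $\mathrm{Hex}_m$ has the vertex set $\{x\in\mathbb Z^3:x_1+x_2+x_3=m\}$, where $x$ and $y$ are adjacent if $\max_i|x_i-y_i|=1$. For every $m$, this is the **hexagonal grid**, which is a $6$-regular pika. For $m\geq 0$, the vertices with non-negative coordinates induce the **triangular-shaped graph** $\Delta_m$.

## 3 Topology

In Sections 3 to 6, $G$ is a pika. A **parent** of a vertex $v$ with respect to a vertex $c$ is a neighbour of $v$ that is closer to $c$ than $v$ is.

**Lemma 3.1.** *With respect to every vertex $c$, the following hold.*

- **(P1)** *Any two distinct parents of a vertex are adjacent.*
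- **(P2)** *Any two adjacent vertices at the same distance from $c$ have a common parent.*
- **(P3)** *Every vertex has a neighbour that is farther from $c$.*

*Moreover, if $G$ is $6$-regular, it is isomorphic to the hexagonal grid.*

*Proof.* See Appendix A. ∎

These facts, as well as the next lemma, are classical in the theory of bridged graphs and systolic complexes [3, 5, 6, 11]. We include proofs for completeness.

### 3.1 Convexity of Balls

**Lemma 3.2.** *Let $B=B_r(c)$ be a ball.*

1. *If $x\in B$, $z\in B_{r+1}(c)$ and $d(x,z)=2$, then $x$ and $z$ have a common neighbour in $B$.*
2. *The ball $B$ is **convex**: it contains every geodesic whose ends lie in $B$.*

*Proof.* 1. Let $w$ be a common neighbour of $x$ and $z$, and suppose $w\notin B$. Then $d(c,w)=r+1$, and $x$ is a parent of $w$. By (P1), $z$ is not a parent of $w$, so $d(c,z)=r+1$. By (P2), $w$ and $z$ have a common parent $y\in B$. It differs from $x$ because it is adjacent to $z$, so it is adjacent to $x$ by (P1).

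2. We use induction on the length of the geodesic $x_0\dots x_\ell$, for all balls at once. The cases $\ell\le1$ are trivial, and $\ell=2$ follows from (P1). Let $\ell\ge3$. As $x_1,x_{\ell-1}\in B_{r+1}(c)$, induction gives $x_2\in B_{r+1}(c)$. By part 1, $x_0$ and $x_2$ have a common neighbour $y\in B$. The shorter geodesic $yx_2\dots x_\ell$ lies in $B$ by induction. Finally, $x_1\in B$ by the case $\ell=2$. ∎

### 3.2 Straight Paths and Triangles

Adapting a notion from [1], we call a walk $x_0\dots x_\ell$ **straight** if, for $0<i<\ell$, the vertices $x_{i-1}$ and $x_{i+1}$ have distance at least $3$ in the cycle $N(x_i)$.

**Lemma 3.3.** *Every straight walk is a geodesic.*

*Proof.* We take parents with respect to $x_0$, so $x_0$ is a parent of $x_1$. Let $x_{i-1}$ be a parent of $x_i$, and suppose $d(x_0,x_{i+1})\le d(x_0,x_i)$. Then $x_{i+1}$ is a parent of $x_i$ or, by (P2), is adjacent to one. By (P1), its distance from $x_{i-1}$ in $N(x_i)$ is at most $2$, a contradiction. Hence $x_i$ is a parent of $x_{i+1}$, and the claim follows by induction. ∎

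The following lemma is our only source of triangular-shaped subgraphs.

**Lemma 3.4.** *Let $d(c,c')=m\ge2$, and let $F=\{z,w,w'\}$ be a facet with*
$$B_{m-1}(c)\cap F=\{w\}\qquad\text{and}\qquad B_{m-1}(c')\cap F=\{w'\}.$$
*Then $G$ contains an induced copy of $\Delta_m$.*

*Proof.* We take parents with respect to $c$ and construct rows numbered $m,m-1,\dots,0$. Row $\ell$ will be a geodesic of length $\ell$, all of whose vertices have distance $\ell$ from $c$. Vertex number $i$ of row $\ell-1$ will be a common parent of the vertices number $i$ and $i+1$ of row $\ell$.

*The first two rows.* We have $d(c,w)=d(c',w')=m-1$, and the other four distances between $\{c,c'\}$ and $F$ equal $m$. Let $p_1\dots p_m$ be a geodesic from $w'$ to $c'$, and put $p_0=z$. Both $p_0p_1\dots p_m$ and $wp_1\dots p_m$ are geodesics. By convexity, the first lies in $B_m(c)$. The second leaves $B_{m-1}(c)$ in its first step, so it cannot return to this ball. Thus $d(c,p_i)=m$ for all $i$, and $p_0\dots p_m$ is row $m$.

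By (P2), we can choose a common parent $q_i$ of $p_i$ and $p_{i+1}$ for $0\le i<m$, with $q_0=w$. By (P1), consecutive terms of $q_0,\dots,q_{m-1},c'$ are equal or adjacent. Since $d(q_0,c')=m$, this sequence is a geodesic. So $q_0\dots q_{m-1}$ is row $m-1$.

*The remaining rows.* Now let $p_0\dots p_\ell$ and $q_0\dots q_{\ell-1}$ denote the last two rows constructed, where $\ell\ge2$. Choose a common parent $s_i$ of $q_i$ and $q_{i+1}$ for $0\le i\le\ell-2$. If $s_{i-1}=s_i$, then $q_{i-1}p_ip_{i+1}q_{i+1}s_i$ is a $5$-cycle in $N(q_i)$, contrary to $\delta\ge6$. So $s_0\dots s_{\ell-2}$ is a walk by (P1). It is straight, because $s_{i-1}q_iq_{i+1}s_{i+1}$ is a walk without backtracking in the cycle $N(s_i)$, whose length is at least $6$. By Lemma 3.3, it is a geodesic, and we take it as row $\ell-2$.

Sending $(m-\ell,\ell-i,i)$ to vertex number $i$ of row $\ell$ now embeds $\Delta_m$ into $G$. An additional edge would have to be an edge $p_iq_j$ between consecutive rows with $j\notin\{i-1,i\}$. After reversing both rows if necessary, we have $j>i$. Then $q_i$ and $q_j$ are adjacent by (P1), so $j=i+1$. But then $p_iq_iq_{i+1}$ is a $3$-cycle in $N(p_{i+1})$, which is impossible. ∎

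## 4 The graph $G_n$

**Definition 4.1.** Let $n\ge0$. An **$n$-body** is an inclusion-maximal set of vertices of diameter at most $n$, with distances measured in $G$. The graph $G_n$ has the $n$-bodies as its vertices. Two distinct $n$-bodies $A$ and $A'$ are adjacent if
$$\operatorname{diam}(A\cup A')\le n+1.$$

Bodies are a discrete version of the diametrically complete sets of convex geometry (see [4]). By local finiteness, every set of diameter at most $n$ is finite and lies in an $n$-body. Directly from the definition,
$$A\text{ is an $n$-body}\iff B_n^\cap(A)=A.$$
The $0$-bodies are the single vertices, so $G_0\cong G$.

**Example 4.2.** In the hexagonal grid, the $1$-bodies are the facets, and the $2$-bodies are the sets $N[v]$ and the copies of $\Delta_2$. The $n$-bodies of $\mathrm{Hex}_0$ are cut out by cubes of side length $n$, whose centres are the vertices of Winter's model [12]. We will not use this example.

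## 5 Extensions to Bodies

Suppose that a vertex lies within distance $1$ of each of several balls. The next lemma describes the only way in which it can fail to lie within distance $1$ of their intersection.

**Lemma 5.1.** *Let $X\neq\emptyset$ be the intersection of a family of balls $B^i=B_{r_i}(c_i)$. Let $u\notin N[X]$ satisfy $d(u,c_i)\le r_i+1$ for all $i$. Then there are indices $i,j$ and a facet $F=\{z,w_i,w_j\}$ such that*
$$B^i\cap F=\{w_i\},\qquad B^j\cap F=\{w_j\},\qquad u,c_j\notin B^i,\qquad u,c_i\notin B^j.$$

*Proof.* Choose $x\in X$ nearest to $u$. Let $z$ be the vertex at distance $2$ from $x$ on some geodesic from $x$ to $u$, and let $W$ be the set of common neighbours of $x$ and $z$. The vertices of $W$ are closer to $u$ than $x$ is, so $W\cap X=\emptyset$. On the other hand, convexity gives $z\in B_{r_i+1}(c_i)$ for all $i$. So every $B^i$ meets $W$, by Lemma 3.2(1).

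Choose $i$ with $|B^i\cap W|$ minimal, and pick $w_i\in B^i\cap W$. As $w_i\notin X$, some ball $B^j$ misses $w_i$. By minimality, $B^j\cap W$ contains a vertex $w_j\notin B^i$. Both $w_i$ and $w_j$ are parents of $z$ with respect to $x$, so $F=\{z,w_i,w_j\}$ is a facet by (P1).

The vertex $w_j$ lies on a geodesic from $x$ to $z$ and on one from $x$ to $u$. It also lies on a geodesic from $w_i$ to $c_j$, because $w_j\in B^j$ and $w_i\notin B^j$. The convex set $B^i$ contains $x$ and $w_i$ but not $w_j$. Hence it contains none of $z,u,c_j$. In the same way, $B^j$ contains none of $z,u,c_i$. ∎

**Corollary 5.2.** *Every $n$-body $A$ satisfies $B^\cap_{n+1}(A)=N[A]$.*

*Proof.* The inclusion $\supseteq$ is the triangle inequality. Suppose $u\in B^\cap_{n+1}(A)\setminus N[A]$. The balls $B_n(a)$ with $a\in A$ have intersection $A$, so Lemma 5.1 yields $c_i,c_j\in A$ with $d(c_i,c_j)>n$. This is a contradiction. ∎

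**Lemma 5.3 (Extension lemma).** *Let $n\ge0$, and let $U\ne\emptyset$ be a vertex set of diameter at most $n+2$. Assume that at least one of the following holds:*

- **(a)** *$U$ does not contain three vertices at pairwise distance $n+2$;*
- **(b)** *$G$ does not contain an induced copy of $\Delta_{n+2}$.*

*Then $K=B^\cap_{n+1}(U)$ is non-empty, and every vertex of $K$ lies in an $n$-body $A$ with $A\subseteq K$ and $U\subseteq N[A]$.*

*Proof.* We first prove the following.

*Claim. Let $U'\subseteq U$, and let $A\subseteq K$ have diameter at most $n$; either set may be empty. If $X=B^\cap_{n+1}(U')\cap B^\cap_n(A)$ is non-empty, then $U\subseteq N[X]$.*

Suppose $u\in U\setminus N[X]$. We have $d(u,c)\le n+2$ for $c\in U'$ and $d(u,a)\le n+1$ for $a\in A$. So Lemma 5.1 applies to the balls defining $X$, and it gives two of them, neither of which contains the centre of the other. Each vertex of $A$ lies in all balls of the family. Hence the two balls are $B_{n+1}(c_i)$ and $B_{n+1}(c_j)$ with $c_i,c_j\in U'$.

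The vertices $u,c_i,c_j\in U$ then have pairwise distance $n+2$, so (a) fails. By Lemma 3.4, applied to $c_i$, $c_j$ and the facet $F$, (b) fails as well. This proves the claim.

Take $A=\emptyset$ first. If $B^\cap_{n+1}(U')$ is non-empty and $u\in U$, the claim provides a vertex of this set within distance $1\le n+1$ of $u$. So $B^\cap_{n+1}(U'\cup\{u\})$ is non-empty too. Starting from $U'=\emptyset$ and adding the finitely many vertices of $U$ one at a time, we obtain $K\ne\emptyset$.

Now let $v\in K$. Choose $A$ maximal among the subsets of $K$ that contain $v$ and have diameter at most $n$. By maximality, $K\cap B_n^\cap(A)=A$. So the claim with $U'=U$ gives $U\subseteq N[A]$. By the triangle inequality, $B_n^\cap(A)\subseteq B^\cap_{n+1}(U)=K$. Therefore $B_n^\cap(A)=A$, and $A$ is an $n$-body. ∎

## 6 Cliques of $G_n$ and their intersections

Condition (a) of the extension lemma identifies the clique graph of $G_n$.

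**Theorem 6.1.** *For every $n\ge0$, the map*
$$C\colon G_{n+1}\to kG_n,\qquad D\mapsto\{A\in V(G_n):A\subseteq D\}$$
*is an isomorphism. Consequently, there is an isomorphism $G_n\cong k^nG$ that commutes with the action of $\operatorname{Aut}G$.*

*Proof.* *Cliques.* For an $(n+1)$-body $D$, the set $U=D$ satisfies (a), and $K=D$. By Lemma 5.3, $D$ is the union of the members of $C(D)$. Hence $C(D)\subseteq C(D')$ implies $D\subseteq D'$, and so $D=D'$.

The members of a family of $n$-bodies are pairwise adjacent exactly if their union has diameter at most $n+1$, that is, exactly if the family is contained in some $C(D)$. Thus the cliques of $G_n$ are precisely the sets $C(D)$, and $C$ is a bijection.

*Intersections.* Let $D\ne D'$ be $(n+1)$-bodies. If $A\in C(D)\cap C(D')$, then Corollary 5.2 gives
$$D\cup D'\subseteq B^\cap_{n+1}(A)=N[A].$$
So $\operatorname{diam}(D\cup D')\le n+2$, which means that $D$ and $D'$ are adjacent.

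Conversely, suppose that $U=D\cup D'$ has diameter at most $n+2$. Among any three vertices of $U$, two lie in $D$ or two lie in $D'$, so (a) holds. By Lemma 5.3, the set $B^\cap_{n+1}(U)=D\cap D'$ contains an $n$-body. Thus $C(D)$ meets $C(D')$.

The map $C$ commutes with all automorphisms of $G$, so the last assertion follows by induction from $G_0\cong G$. ∎

Condition (b) gives periodicity.

**Theorem 6.2 (Main theorem for pikas).** *For every $n\ge 0$, the map $A\mapsto N[A]$ is an isomorphism from $G_n$ onto an induced subgraph of $G_{n+2}$, and it commutes with the action of $\operatorname{Aut}G$. If $G$ contains no induced copy of $\Delta_{n+2}$, its image is all of $G_{n+2}$.*

*Proof.* Let $X$ be a finite non-empty vertex set. By (P3), every vertex $c$ satisfies
$$\max_{y\in N[X]}d(c,y)=1+\max_{x\in X}d(c,x).$$
It follows that
$$B^\cap_{r+1}(N[X])=B^\cap_r(X)\qquad\text{and}\qquad\operatorname{diam}N[X]=\operatorname{diam}X+2.$$

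For an $n$-body $A$, the first identity and Corollary 5.2 give $B^\cap_{n+2}(N[A])=B^\cap_{n+1}(A)=N[A]$. So $N[A]$ is an $(n+2)$-body. The first identity also gives $B^\cap_{n+1}(N[A])=A$, so the map is injective. The second identity, with $X=A\cup A'$, shows that it preserves adjacency and non-adjacency. It clearly commutes with automorphisms.

If $G$ contains no induced $\Delta_{n+2}$, Lemma 5.3 applies to every $(n+2)$-body $U$. It yields an $n$-body $A$ with $U\subseteq N[A]$, and $U=N[A]$ by maximality. ∎

## 7 Coverings

We say that a group $\Gamma$ acts **sparsely** on a graph $H$ if $d(x,\gamma x)\ge4$ for all vertices $x$ and all $\gamma\ne1$. The quotient $H/\Gamma$ has the orbits as vertices, and two orbits are adjacent if they contain adjacent vertices. The next lemma is essentially Proposition 3.2 of [7].

**Lemma 7.1.** *If $\Gamma$ acts sparsely on $H$, then it acts sparsely on $kH$, and $k(H/\Gamma)\cong(kH)/\Gamma$.*

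*Proof.* Suppose that $Q$ and $\gamma Q$ have distance at most $3$ in $kH$. Then there are cliques $Q_1,Q_2$ and vertices $x\in Q\cap Q_1$, $y\in Q_1\cap Q_2$ and $z\in Q_2\cap\gamma Q$. Consecutive terms of $x,y,z,\gamma x$ are equal or adjacent, so $\gamma=1$.

The projection $\pi\colon H\to H/\Gamma$ maps $N[x]$ onto $N[\pi x]$. If $y,z\in N[x]$ and $d(y,\gamma z)\le1$, then $d(z,\gamma z)\le3$, so $\gamma=1$. Thus $\pi$ is an isomorphism between the subgraphs induced by $N[x]$ and $N[\pi x]$. In particular, it maps the cliques containing $x$ bijectively to the cliques containing $\pi x$.

Hence $Q\mapsto\pi Q$ maps the cliques of $H$ onto those of $H/\Gamma$. Moreover, $\pi Q$ meets $\pi Q'$ exactly if $Q$ meets some $\gamma Q'$. If even $\pi Q=\pi Q'$, the bijection at a vertex of $Q\cap\gamma Q'$ shows that $Q=\gamma Q'$. So the map induces the required isomorphism. ∎

From now on, $G$ is any locally cyclic graph with $\delta\ge6$. Let $\pi\colon\tilde G\to G$ be its universal cover, with deck group $\Gamma$. Then $\tilde G$ is a pika, and $G\cong\tilde G/\Gamma$.

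**Corollary 7.2.** *For all $n\ge0$, we have $k^nG\cong\tilde G_n/\Gamma$.*

*Proof.* Suppose that consecutive terms of $x,y,z,\gamma x$ are equal or adjacent in $\tilde G$. Then $\pi x\in N[\pi z]$. Since $\pi$ is an isomorphism on $N[y]$, we get $x\in N[z]$. Since $\pi$ is injective on $N[z]$, we get $x=\gamma x$, and so $\gamma=1$. Thus $\Gamma$ acts sparsely on $\tilde G$. Applying Lemma 7.1 $n$ times and then Theorem 6.1 gives $k^nG\cong(k^n\tilde G)/\Gamma\cong\tilde G_n/\Gamma$. ∎

We can now finish the proof. As in [9], it is essential that our isomorphisms commute with $\Gamma$. The argument that large triangles force $6$-regularity is taken from [1].

**Proof of the main result.** *Part 2.* Suppose that $\tilde G$ contains no induced $\Delta_m$. Then $m\ge2$, since $\tilde G$ has a facet. Theorem 6.2 gives an isomorphism $\tilde G_{m-2}\cong\tilde G_m$ that commutes with $\Gamma$. By Corollary 7.2,
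$$k^{m-2}G\cong\tilde G_{m-2}/\Gamma\cong\tilde G_m/\Gamma\cong k^mG.$$

*Part 1, divergence implies regularity.* Let $G$ be finite and $k$-divergent, and put $t=\operatorname{diam}G$. By part 2, $\tilde G$ contains a copy of $\Delta_{3t+3}$. A vertex of this copy with three positive coordinates is surrounded by a $6$-cycle in the copy, and this cycle must be its entire neighbourhood in $\tilde G$. Hence a walk of length at most $t$ starting at $o=(t+1,t+1,t+1)$ visits only such vertices, and so it ends at a vertex of degree $6$. Every vertex of $G$ is reached from $\pi o$ by a walk of length at most $t$. Lifting these walks shows that $G$ is $6$-regular.

*Part 1, regularity implies divergence.* Let $G$ be finite and $6$-regular. Fix $n\ge0$ and put $m=n+2$. By Lemma 3.1, we may identify $\tilde G$ with $\mathrm{Hex}_m$. The vertices $(m,0,0)$, $(0,m,0)$ and $(0,0,m)$ have pairwise distance $m$, so they lie in an $m$-body $D$.

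Suppose that $D=N[A]$ for an $n$-body $A$. Each coordinate changes by at most $1$ along an edge, so $A$ contains vertices $x,y,z$ with $x_1,y_2,z_3\ge m-1$. As $d(x,y)$ and $d(x,z)$ are at most $m-2$, we get $x_2,x_3\ge1$. Then $x_1+x_2+x_3\ge m+1$, a contradiction.

So the injection $\tilde G_n\to\tilde G_{n+2}$ of Theorem 6.2, which commutes with $\Gamma$, misses the orbit of $D$. By Corollary 7.2, the finite graph $k^{n+2}G$ has more vertices than $k^nG$. This holds for every $n$, so the orders of the iterated clique graphs are unbounded. If two of these graphs were isomorphic, the sequence would be eventually periodic and the orders would be bounded. Hence $G$ is $k$-divergent. ∎

## 8 Further Research

Theorem 6.1 depends only on Lemma 3.2, Lemma 5.1, Corollary 5.2 and case (a) of Lemma 5.3. These use nothing about $G$ beyond (P1), (P2) and local finiteness. So the description $k^nG\cong G_n$ holds for every graph with these properties, in particular for all locally finite bridged graphs. It is natural to ask which subgraphs should replace $\Delta_m$ in a convergence criterion for this larger class.

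Limbach and Winter [9] showed that the converse of the convergence criterion also holds for infinite graphs. That result goes beyond [1] and is not reproved here. We do not know whether bodies also shorten its proof.

## A Proofs from Topology

*Proof of Lemma 3.1.* We rebuild $G$ layer by layer around $c$, which is a standard method (compare [2]). We construct triangulated discs $P_1\subset P_2\subset\cdots$ with boundary cycles $S_1,S_2,\dots$, together with a homomorphism $\pi$ from their union to $G$. They will have the following property.

> $(*)$ The neighbours in $P_r$ of each $v\in S_r$ induce a path with three or four vertices. Its ends lie in $S_r$, its inner vertices lie in $S_{r-1}$, and $\pi$ is injective on it.

Put $S_0=\{c\}$ and $S_1=N(c)$. Let $P_1$ be the subgraph induced by $N[c]$, and let $\pi$ be the inclusion.

Suppose that $P_r$ has been constructed, and let $v\in S_r$. The path in $(*)$ is mapped onto a subpath of the cycle $N(\pi v)$. We close it up to a cycle of length $\deg(\pi v)$ by a path $L_v$ of new vertices, all joined to $v$. We extend $\pi$ to an isomorphism from this cycle to $N(\pi v)$. Since $\delta\ge6$, the path $L_v$ has at least two vertices.

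For each edge $vv'$ of $S_r$, we identify the end of $L_v$ adjacent to $v'$ with the end of $L_{v'}$ adjacent to $v$. This is compatible with $\pi$. Indeed, let $y$ be the common neighbour of $v$ and $v'$ in $P_r$. Then both ends are mapped to the unique common neighbour of $\pi v$ and $\pi v'$ other than $\pi y$. After these identifications, the paths $L_v$ form a cycle $S_{r+1}$, which bounds the new disc $P_{r+1}$.

The neighbours of a vertex $x\in S_{r+1}$ induce a path $x^-vx^+$ or $x^-vv'x^+$, where $x^\pm\in S_{r+1}$ and $v,v'\in S_r$. Two vertices that are two steps apart on this path are distinct neighbours of $v$ or of $v'$, so their images differ. The image of the path is therefore a walk of length at most $3$ without backtracking in the cycle $N(\pi x)$. Such a walk repeats no vertex, so $(*)$ holds for $r+1$.

By construction, $\pi$ is a triangular covering map from $P=\bigcup_rP_r$ to $G$. As $G$ is triangularly simply connected, $\pi$ is an isomorphism. Edges of $P$ join equal or consecutive layers, and for $r\geq 1$ each vertex of $S_r$ has a neighbour in $S_{r-1}$. Hence $S_r$ consists of the vertices at distance $r$ from $c$. Now (P1) and (P2) follow from $(*)$, and (P3) holds because $S_1$ and all $L_v$ are non-empty.

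Finally, if all degrees equal $6$, the construction produces the same graph $P$ for every $G$. So every $6$-regular pika is isomorphic to the hexagonal grid. ∎
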